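\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\slt}{\mathfrak{sl}_2}

\title{Quantum Flatness Forces the KZ Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lax matrices of Argyres--Douglas theories are usually quantized by postulating commutation relations and then checking flatness. We prove that flatness determines the relations. Let $\g$ be any simple Lie algebra. Consider a Lax matrix with entries in an arbitrary associative algebra, one generic irregular point of rank $r\ge2$, and any number of regular points. Suppose that, in every representation of $\g$, the zero curvature equations hold and the isomonodromic times are central. Under a nondegeneracy condition, the entries then satisfy the irregular Knizhnik--Zamolodchikov (KZ) relations with a single central Planck constant. Conversely, these relations give a flat system. We prove a corresponding equivalence for the whole Painlev\'e I hierarchy. As special cases we derive the commutation relations of quantum Painlev\'e I, II and IV.
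\end{abstract}

\section{Introduction}

The Coulomb branch of an Argyres--Douglas theory is encoded in a Hitchin system on the sphere with an irregular puncture \cite{GMN,Xie}. When the Higgs field is replaced by a connection, the couplings become times of isomonodromic deformations \cite{JMU}. The theories $H_0$, $H_1$ and $H_2$ lead in this way to Painlev\'e I, II and IV \cite{BLMST}.

Reshetikhin \cite{Resh} and Harnad \cite{Harnad} recognized KZ equations as quantizations of isomonodromy problems. Jimbo, Nagoya and Sun \cite{JNS} obtained the quantum Painlev\'e equations I--V from confluent KZ equations, and higher rank versions were developed in \cite{NS,Rembado,FR}. Our starting point is the work of Banerjee, Haghighat and Latifi \cite{BHL}, who quantize the Lax pairs of Painlev\'e I, II and IV directly, verify flatness in $\mathfrak{gl}_2(\cA)$ for a suitable algebra $\cA$, and relate the result to KZ and BPZ equations. Painlev\'e II was taken further in \cite{BHS}. Sun \cite{Sun} has since constructed the flat connection along the irregular times for every simple Lie algebra, with a general KZ--BPZ correspondence for $\slt$. Xu \cite{Xu} has studied the quantum Stokes matrices in type $A$.

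In these constructions the current algebra, or a Weyl algebra, is an input. A step in the opposite direction is taken in \cite{BHL} for Painlev\'e II. Once $[p,q]=\kappa$ is imposed, and $(p,q)$ is assumed to commute with the remaining variables $(\theta,u)$, flatness requires $[\theta,u]=-\kappa u$. We ask whether flatness determines \emph{all} the relations, for every $\g$ and every rank $r\ge2$.

This is a form of Wigner's question whether equations of motion determine commutation relations \cite{Wigner}. The closest approach known to us is Mikhailov's search for quantization ideals of nonabelian integrable systems \cite{Mikhailov,BM}, which proceeds from an ansatz for the relations. We make no ansatz. The fundamental representation alone cannot decide the question, because matrix Painlev\'e equations have Lax pairs over free algebras \cite{BS,BCR}. We show that the answer is positive when flatness is required in every representation, as is natural for a connection with structure algebra $\g$.

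\subsection{Summary of results}

Section \ref{sec:setup} defines quantum flat connections over an associative algebra and states Theorem \ref{thm:main}. It says that a nondegenerate quantum flat connection satisfies
\begin{equation}\label{eq:KZ}
[A^{(1)}(z),A^{(2)}(w)]=\hbar\Big[A^{(1)}(z)+A^{(2)}(w),\frac{\Omega}{z-w}\Big],
\end{equation}
where $\Omega$ is the split Casimir. The element $\hbar$ is produced by the proof. It commutes with the entries of $A$ and is independent of time. Only the flows along the lowest irregular times and the pole positions are used.

The theorem is proved in Section \ref{sec:rigidity}. The implication from flatness to \eqref{eq:KZ} is the new result. The reverse implication is a Heisenberg-picture form of the constructions cited above, and we include a short proof to obtain an equivalence.

Section \ref{sec:painleve} derives the algebras of Painlev\'e II and IV and treats the ramified Painlev\'e I hierarchy (Theorem \ref{thm:PI}). The Painlev\'e I pair of \cite{BHL}, whose modes fail to close on the KZ algebra, turns out to be an operator gauge transform of a KZ pair. We end with examples on the role of the hypotheses. We do not treat $r\le1$, several irregular points, or other ramified cases.

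\section{Quantum flat connections over an associative algebra}\label{sec:setup}

This section fixes the notation, states the main theorem, and records how commutators evolve under a Lax equation.

\subsection{Irregular KZ equations: a review}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, a choice of positive roots, and a nondegenerate invariant form. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$, and write $[E_\sigma,E_\tau]=c_{\sigma,\tau}E_{\sigma+\tau}$ when $\sigma+\tau$ is a root. For an orthonormal basis $I_j$ and $\xi\in\h$ put
\[
\Omega=\sum_jI_j\otimes I_j,\qquad \rho=\frac{\Omega}{z-w},\qquad
\Omega_\xi=[\xi^{(1)},\Omega]=\sum_\alpha\alpha(\xi)E_\alpha\otimes E_{-\alpha}.
\]
For $\slt$ we use the trace form and the standard matrices $H,X,Y$.

Let $\cA$ be a unital associative $\mathbb C$-algebra with centre $Z$, and write $f\circ g=\frac12(fg+gf)$. For $M\in\g\otimes\cA$ write
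\[
M=\sum_jM^jI_j=M_\h+\sum_\alpha M_\alpha E_\alpha,\qquad \alpha(M):=\alpha(M_\h).
\]
All commutators are taken in the associative algebras $U(\g)\otimes\cA$ and $U(\g)^{\otimes2}\otimes\cA$. Superscripts $(1)$ and $(2)$ label the two copies of $U(\g)$, with default arguments $z$ and $w$. Rational functions are expanded at infinity, with $|z|\gg|w|$.

Fix $r\ge2$, $n\ge0$, a regular $J\in\h$, a number $\epsilon\ne0$, and $z_1,\dots,z_n\in Z$ with invertible differences. The Lax matrix is
\begin{equation}\label{eq:A}
A(z)=\sum_{i=0}^{r-1}L_iz^{r-1-i}+\sum_{a=1}^n\frac{R_a}{z-z_a},\qquad L_0=J,\quad L_i,R_a\in\g\otimes\cA.
\end{equation}
Its \emph{entries} are the components of $L_1,\dots,L_{r-1}$ and of the $R_a$. We define $L_i$ for $i\ge r$ by the expansion $A=\sum_{i\ge0}L_iz^{r-1-i}$, and we set $u_\alpha=L_{1,\alpha}$.

In modes, with $1\le i,j\le r-1$ and $L_k=0$ for $k<0$, relation \eqref{eq:KZ} reads
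\begin{equation}\label{eq:modes}
[L_i^{(1)},L_j^{(2)}]=\hbar[L_{i+j-r}^{(1)},\Omega],\quad
[L_i^{(1)},R_a^{(2)}]=0,\quad
[R_a^{(1)},R_b^{(2)}]=-\hbar\delta_{ab}[R_a^{(1)},\Omega].
\end{equation}
The \emph{KZ algebra} $\cU$ is generated by the entries, subject to \eqref{eq:modes}, over the central ring $\mathbb C[\hbar,z_a,(z_a-z_b)^{-1}]$. Up to the factor $\hbar$, these are the relations of $\big(\g\otimes s\mathbb C[s]/(s^{r+1})\big)\oplus\g^{\oplus n}$ with the top mode fixed by $J$. By the PBW theorem $\cU$ is a domain.

By the classical Yang--Baxter equation, \eqref{eq:KZ} is exactly the condition for flatness of the irregular KZ connection
\[
\nabla_i=\epsilon\,\partial_{x_i}-A^{(i)}(x_i)-\hbar\sum_{j\ne i}\frac{\Omega^{(ij)}}{x_i-x_j}
\]
with two or more probes $x_i$.

\subsection{Flatness in every representation}

The companions of $A$ along the lowest irregular times and the pole positions are, in the standard gauge of \cite{JMU},
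\begin{equation}\label{eq:B}
B_\xi=z\xi+b_\xi,\quad b_\xi=\sum_\alpha\frac{\alpha(\xi)}{\alpha(J)}u_\alpha E_\alpha\quad(\xi\in\h),\qquad B_a=-\frac{R_a}{z-z_a}.
\end{equation}
We call $A$ a \emph{quantum flat connection} if the following two conditions hold.
\begin{itemize}
\item[(F)] \emph{Flatness.} There are derivations $\partial_\xi,\partial_a$ of $\cA$ with $\partial_\xi z_b=0$ and $\partial_az_b=\epsilon\delta_{ab}$, such that each of them and its companion satisfy
\begin{equation}\label{eq:flat}
\partial A=\epsilon\,\partial_zB+[B,A]\qquad\text{in }(U(\g)\otimes\cA)((z^{-1})).
\end{equation}
\item[(T)] \emph{Central times.} There are $G=1+G_1z^{-1}+\cdots\in(U(\g)\otimes\cA)[[z^{-1}]]$ and $Q\in\h\otimes Z[z]$ with $G^{-1}AG=Q+O(z^{-1})$.
\end{itemize}
The coefficients of $Q$ are the usual irregular times. We call $A$ \emph{nondegenerate} if it also satisfies the following.
\begin{itemize}
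\item[(N)] For every positive root $\alpha$, the element $u_\alpha$ is not a left or right zero divisor. In the \emph{exceptional case} $\g=\slt$, $r=2$, we require further that $u_\alpha$ be invertible and that some $R_{a,\alpha}$ not be a zero divisor.
\end{itemize}

\begin{theorem}[Flatness forces KZ]\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] Let $A$ be a nondegenerate quantum flat connection. Then \eqref{eq:KZ} holds for an element $\hbar\in\cA$ which commutes with all entries of $A$ and is killed by all $\partial_\xi$ and $\partial_a$.
\item[(ii)] Over $\cU$, the matrix $A$ is a quantum flat connection and its flows commute. It is nondegenerate, provided that in the exceptional case $n\ge1$ and $u_\alpha$ is inverted.
\end{itemize}
Hence every nondegenerate quantum flat connection is the image of the KZ connection under a homomorphism $\cU\to\cA$ which intertwines the flows.
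\end{theorem}

Condition (F) constrains commutators because $\partial A$ is $\g$-valued, whereas $[B,A]$ need not be. Call $M,N\in\g\otimes\cA$ \emph{compatible} if $[M,N]\in\g\otimes\cA$. The next lemma is the universal form of the observation in \cite{BHL} that such a commutator can acquire an identity component.

\begin{lemma}\label{lem:compat}
$M$ and $N$ are compatible if and only if, in any basis of $\g$,
\[
[M^j,N^k]+[M^k,N^j]=0\quad\text{for all }j,k.
\]
Equivalently, $[M^{(1)},N^{(2)}]\in\Lambda^2\g\otimes\cA$. In that case
\begin{equation}\label{eq:comp}
[M,N]_\alpha=\alpha(M)\circ N_\alpha-M_\alpha\circ\alpha(N)+\sum_{\sigma+\tau=\alpha}c_{\sigma,\tau}\,M_\sigma\circ N_\tau.
\end{equation}
\end{lemma}

\begin{proof}
We have $[M,N]=\sum(M^j\circ N^k)[I_j,I_k]+\sum[M^j,N^k]\,I_j\circ I_k$, and $\g\oplus S^2\g$ embeds in $U(\g)$.
\end{proof}

For compatible $M,N\in\slt\otimes\cA$ we may therefore use the orderings
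\begin{equation}\label{eq:sl2}
\begin{gathered}
{}[M,N]_H=M_XN_Y-N_XM_Y=N_YM_X-M_YN_X,\\
[M,N]_X=2(M_HN_X-N_HM_X),\qquad [M,N]_Y=2(M_YN_H-N_YM_H).
\end{gathered}
\end{equation}

\begin{remark}\label{rem:spin1}
The spin one representation maps $\slt\oplus S^2\slt$ isomorphically onto $\mathfrak{gl}_3$. For $\slt$, equation \eqref{eq:flat} is thus equivalent to flatness in the single matrix algebra $\mathfrak{gl}_3(\cA)$.
\end{remark}

\subsection{Evolution of the commutators}

The tensor $\Gamma(z,w)=[A^{(1)},A^{(2)}]$ collects all commutators between entries. For a companion $B$ put
\[
\bB=B^{(1)}+B^{(2)},\qquad K=[B^{(1)},A^{(2)}],\qquad \tilde K=[A^{(1)},B^{(2)}].
\]

\begin{lemma}\label{lem:evol}
Equation \eqref{eq:flat} implies
\begin{equation}\label{eq:Gamma}
\partial\Gamma=[\bB,\Gamma]+[K,A^{(1)}]+[\tilde K,A^{(2)}]+\epsilon(\partial_zK+\partial_w\tilde K).
\end{equation}
Let $\phi\in\cA[[z^{-1}]]$ satisfy $\partial\phi=0$, with coefficients that commute with each other and with the entries of $A$ and $B$. Suppose that
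\begin{equation}\label{eq:K}
K=\phi(w)[\bB,\rho],\qquad \tilde K=\phi(z)[\bB,\rho].
\end{equation}
Then the \emph{defect} $D=\Gamma-[\phi(w)A^{(1)}+\phi(z)A^{(2)},\rho]$ obeys
\begin{equation}\label{eq:D}
\partial D=[\bB,D]+\epsilon\,\frac{\phi(z)-\phi(w)}{z-w}\,[\bB,\rho].
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:Gamma} follows from the Leibniz rule and the Jacobi identity. Put $\mathbf A=\phi(w)A^{(1)}+\phi(z)A^{(2)}$ and $V=\phi(w)\partial_z+\phi(z)\partial_w$. By \eqref{eq:K},
\[
\partial\Gamma=[\bB,\Gamma]+[[\bB,\rho],\mathbf A]+\epsilon V[\bB,\rho].
\]
The cross terms in $[\bB,\mathbf A]$ add up to $\phi(z)K-\phi(w)\tilde K=0$. Hence $\partial\mathbf A=[\bB,\mathbf A]+\epsilon V\bB$, and
\[
\partial[\mathbf A,\rho]=[\bB,[\mathbf A,\rho]]+[[\bB,\rho],\mathbf A]+\epsilon[V\bB,\rho].
\]
Subtract, and use $V\rho=\frac{\phi(z)-\phi(w)}{z-w}\rho$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

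In this section we prove Theorem \ref{thm:main}. We show first that all commutators with the $u_\alpha$ are governed by one function $\phi(z)$, and next that $\phi$ is conserved and central. Equation \eqref{eq:D} then forces $\phi$ to be constant and the defect to vanish. Conditions (F), (T) and (N) are assumed in Sections \ref{sec:first}--\ref{sec:defect}.

\subsection{Commutators with the subleading coefficient}\label{sec:first}

By (F), both $b_\xi$ and $R_a$ are compatible with $A(z)$. Write $b_\alpha$ for the components of $b_\xi$. The coefficient of $z^{r-2}$ and the residues in \eqref{eq:flat} give
\begin{equation}\label{eq:flows}
\begin{gathered}
\partial_\xi u_\alpha=\alpha(\xi)L_{2,\alpha}-\alpha(L_1)\circ b_\alpha+\sum_{\sigma+\tau=\alpha}c_{\sigma,\tau}\,b_\sigma\circ u_\tau,\\
\partial_au_\alpha=\alpha(J)R_{a,\alpha},\qquad \partial_\xi R_a=[B_\xi(z_a),R_a].
\end{gathered}
\end{equation}
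Let $\pi_0$ be the projection of $U(\g)$ onto its weight zero part.

\begin{lemma}\label{lem:weight}
\emph{(i)} $L_{1,\h}\in\h\otimes Z$, and the weight $\alpha$ part of $G_1$ is $-u_\alpha E_\alpha/\alpha(J)$.

\emph{(ii)} Let $N=[W,A]+O(z^{-1})$ with $W\in(U(\g)\otimes\cA)[[z^{-1}]]$. Then $\pi_0(G^{-1}NG)=O(z^{-1})$. In particular, if $N=N_mz^m+O(z^{m-1})$ with $m\ge0$, then $\pi_0N_m=0$.
\end{lemma}

\begin{proof}
The coefficient of $z^{r-2}$ in (T) gives $L_1+[J,G_1]\in\h\otimes Z$, which proves (i). For (ii), $G^{-1}NG=[G^{-1}WG,Q]+O(z^{-1})$. A commutator with an element of $\h\otimes Z$ has no weight zero part.
\end{proof}

\begin{proposition}\label{prop:phi}
There are $\hbar,\nu_a\in\cA$ such that, for every root $\alpha$,
\begin{equation}\label{eq:phi}
[u_\alpha,A(z)]=\alpha(J)\,\phi(z)\,E_{-\alpha},\qquad \phi(z)=\hbar+\sum_a\frac{\nu_a}{z-z_a}.
\end{equation}
Consequently \eqref{eq:K} holds for $B_\xi$, with $[\bB,\rho]=\Omega_\xi$.
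\end{proposition}

\begin{proof}
\emph{Step 1: only opposite roots interact.} Compatibility of $b_\xi$ with $A$ gives $[u_\alpha,A_\h]=0$ and
\[
\frac{\alpha(\xi)}{\alpha(J)}[u_\alpha,A_\beta]+\frac{\beta(\xi)}{\beta(J)}[u_\beta,A_\alpha]=0\qquad\text{for all }\xi\in\h.
\]
Roots $\beta\ne\pm\alpha$ are linearly independent of $\alpha$, and for $\beta=\alpha$ the two terms coincide. Hence $[u_\alpha,A_\beta]=0$ unless $\beta=-\alpha$. Define $\phi_\alpha=[u_\alpha,A_{-\alpha}]/\alpha(J)$. The case $\beta=-\alpha$ says that $\phi_{-\alpha}=\phi_\alpha$.

\emph{Step 2: $\phi_\alpha$ is bounded at infinity.} Let $\alpha>0$ and suppose $\phi_\alpha=fz^k+O(z^{k-1})$ with $k\ge1$. Apply Lemma \ref{lem:weight} to $N=[u_\alpha,A]=\alpha(J)\phi_\alpha E_{-\alpha}$. We have $G^{-1}NG=N+z^{-1}[N,G_1]+O(z^{k-2})$ and $\pi_0N=0$. The weight zero coefficient of $z^{k-1}$ therefore gives
\[
u_\alpha f\,E_\alpha E_{-\alpha}-fu_\alpha\,E_{-\alpha}E_\alpha=0.
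\]
The two monomials are linearly independent in $U(\g)$. So $u_\alpha f=0$, and $f=0$ by (N).

\emph{Step 3: $\phi_\alpha$ is independent of $\alpha$.} Let $\alpha,\beta$ be roots whose sum $\gamma$ is a positive root. Choose $\xi$ with $\alpha(\xi)=0$ and $\beta(\xi)=1$, and differentiate $[u_\alpha,A_\beta]=0$. By Step 1, $u_\gamma$ commutes with $\phi_\alpha$ and $\phi_\beta$.

In \eqref{eq:comp} for $\partial_\xi A_\beta$, only the term $(\sigma,\tau)=(\gamma,-\alpha)$ can fail to commute with $u_\alpha$, since $b_{-\alpha}=0$. In \eqref{eq:flows} for $\partial_\xi u_\alpha$, only the terms $(-\beta,\gamma)$ and $(\gamma,-\beta)$ can fail to commute with $A_\beta$. This gives
\[
[u_\alpha,\partial_\xi A_\beta]=c_{\gamma,-\alpha}\frac{\alpha(J)}{\gamma(J)}\,u_\gamma\phi_\alpha,\qquad
[\partial_\xi u_\alpha,A_\beta]=-c_{-\beta,\gamma}\Big(1-\frac{\beta(J)}{\gamma(J)}\Big)u_\gamma\phi_\beta.
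\]
Invariance of the form gives $c_{\gamma,-\alpha}=c_{-\beta,\gamma}\ne0$. Thus $u_\gamma(\phi_\alpha-\phi_\beta)=0$, and $\phi_\alpha=\phi_\beta$.

Since the Dynkin diagram is connected, all simple roots have the same $\phi_\alpha$. For any other positive root $\beta$ there is a simple root $\alpha$ with $\beta-\alpha$ a positive root, and then $\phi_\beta=\phi_{-\alpha}=\phi_\alpha$. This proves \eqref{eq:phi}. Substituting it into \eqref{eq:B} gives \eqref{eq:K}.
\end{proof}

\subsection{Conservation and centrality}

\begin{proposition}\label{prop:const}
The elements $\hbar$ and $\nu_b$ are killed by all $\partial_\xi$ and $\partial_a$.
\end{proposition}

\begin{proof}
We have two expressions $\alpha(J)\phi=[u_\alpha,A_{-\alpha}]=[A_\alpha,u_{-\alpha}]$. Each companion likewise satisfies $[u_\alpha,B_{-\alpha}]=[B_\alpha,u_{-\alpha}]=:\psi$. By \eqref{eq:comp} and \eqref{eq:phi},
\[
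[u_\alpha,[B,A]_{-\alpha}]=\psi\circ\alpha(A)-\alpha(J)\,\alpha(B)\circ\phi=-[[B,A]_\alpha,u_{-\alpha}].
\]
Differentiating both expressions for $\phi$ and adding, we obtain
\begin{equation}\label{eq:dphi}
2\alpha(J)\,\partial\phi=[\partial u_\alpha,A_{-\alpha}]+[A_\alpha,\partial u_{-\alpha}]+2\epsilon\,\partial_z\psi.
\end{equation}

For $\partial=\partial_a$, the first two terms on the right add up to $\alpha(J)([R_{a,\alpha},A_{-\alpha}]+[R_{a,-\alpha},A_\alpha])$, which vanishes by compatibility. Here $\psi=-\alpha(J)\nu_a/(z-z_a)$, so $\partial_a\phi=\epsilon\nu_a/(z-z_a)^2$. This is exactly the contribution of $\partial_az_a=\epsilon$. Hence $\partial_a\hbar=\partial_a\nu_b=0$.

For $\partial=\partial_\xi$, the function $\psi$ is independent of $z$. By \eqref{eq:flows}, the right side of \eqref{eq:dphi} is
\[
\alpha(\xi)\big([L_{2,\alpha},A_{-\alpha}]+[L_{2,-\alpha},A_\alpha]\big).
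\]
It has no finite poles, because each $R_b$ is compatible with $L_2$. Hence $\partial_\xi\nu_b=0$.

It remains to show $\partial_\xi\hbar=0$. Equation \eqref{eq:Gamma} now reads
\begin{equation}\label{eq:Gxi}
\partial_\xi\Gamma=[\bB,\Gamma]+[\phi(w)\Omega_\xi,A^{(1)}]+[\phi(z)\Omega_\xi,A^{(2)}].
\end{equation}
Put $\Gamma_i(w)=[L_i^{(1)},A^{(2)}(w)]$. We claim that
\begin{equation}\label{eq:rows}
\Gamma_i(w)=\hbar\,\Omega_J\,w^{i-1}+O(w^{i-2})\qquad(1\le i\le r-1).
\end{equation}
For $i=1$ this follows from \eqref{eq:phi} and Lemma \ref{lem:weight}(i). Assume it up to some $i\le r-2$. The coefficient of $z^{r-1-i}$ in \eqref{eq:Gxi} gives
\[
[\xi^{(1)},\Gamma_{i+1}]=-w[\xi^{(2)},\Gamma_i]+O(w^{i-1})=[\xi^{(1)},\hbar\,\Omega_Jw^i]+O(w^{i-1}).
\]
This proves the claim for $\Gamma_{i+1}$ up to terms whose first factor lies in $\h$. Let $f$ be a component of the coefficient of $w^m$ in $A(w)$, with $m\ge i$. By induction $f$ commutes with $L_0,\dots,L_i$. Lemma \ref{lem:weight}(ii), applied to $[f,A]$, shows that $[f,L_{i+1}]$ has no Cartan part. This proves \eqref{eq:rows}.

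For $i\ge r$ we have $\Gamma_i=O(w^{r-2})$. Therefore
\[
\Gamma(z,z)=(r-1)\,\hbar\,\Omega_J\,z^{r-2}+O(z^{r-3}).
\]
Set $w=z$ in \eqref{eq:Gxi} and take the part of total weight zero at order $z^{r-2}$. The term $[\bB,\Gamma]$ does not contribute, since $\xi^{(1)}+\xi^{(2)}$ commutes with weight zero elements and $b_\xi$ has no Cartan part. The other two terms do not contribute either, since $J$ and $L_{1,\h}$ lie in $\h\otimes Z$ and $\Omega_\xi$ has weight zero. Thus $(r-1)(\partial_\xi\hbar)\,\Omega_J=0$.
\end{proof}

\begin{lemma}\label{lem:u}
The elements $\hbar$ and $\nu_a$ commute with every $u_\beta$.
\end{lemma}

\begin{proof}
If $\g$ has rank at least two, choose $\alpha\ne\pm\beta$. Then $u_\beta$ commutes with $u_\alpha$ and $A_{-\alpha}$, and hence with $\phi$. If $\g=\slt$ and $r\ge3$, the coefficient of $z^{r-2}$ in \eqref{eq:phi} gives $[u_\beta,u_{-\beta}]=0$, and the same argument works with $\alpha=-\beta$. The exceptional case is treated in Appendix \ref{app}.
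\end{proof}

\begin{proposition}\label{prop:central}
The elements $\hbar$ and $\nu_a$ commute with all entries of $A$.
\end{proposition}

\begin{proof}
Let $f$ be one of them and put $N=[f,A]$. By Proposition \ref{prop:const} and Lemma \ref{lem:u}, $\partial_\xi N=[B_\xi,N]$. The leading coefficient of $N$ therefore commutes with every $\xi$, and so lies in $\h\otimes\cA$. Lemma \ref{lem:weight}(ii) gives $N=O(z^{-1})$. Thus $f$ commutes with $L_1,\dots,L_{r-1}$.

It also commutes with $R_{a,\alpha}=\partial_au_\alpha/\alpha(J)$. Apply $[f,\cdot\,]$ to the $E_\alpha$-component of $\partial_\xi R_a=[B_\xi(z_a),R_a]$. This gives $b_\alpha[f,\alpha(R_a)]=0$ for all $\xi$ and $\alpha$. By (N), $f$ commutes with $R_{a,\h}$.
\end{proof}

\subsection{Vanishing of the defect}\label{sec:defect}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The hypotheses of Lemma \ref{lem:evol} now hold for $\partial_\xi$, so
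\begin{equation}\label{eq:Dxi}
\partial_\xi D=[\bB,D]-\epsilon\sum_a\frac{\nu_a}{(z-z_a)(w-z_a)}\,\Omega_\xi.
\end{equation}
By invariance of $\Omega$,
\[
\Gamma-D=\Big[\Big(\frac{\phi(w)A(z)-\phi(z)A(w)}{z-w}\Big)^{(1)},\Omega\Big].
\]
This expression is $\Lambda^2\g$-valued, symmetric in $z,w$, and regular on $z=w$. Hence $D$ has at most simple finite poles, at $z=z_a$ and $w=z_b$. It changes sign when the variables and the tensor factors are both exchanged.

\emph{The polynomial part.} Suppose $D=D_m(w)z^m+O(z^{m-1})$ with $m\ge-1$. The coefficient of $z^{m+1}$ in \eqref{eq:Dxi} gives $[\xi^{(1)},D_m]=0$ for all $\xi$. So the first factor of $D_m$ lies in $\h$. On the other hand, the component of $D$ along $I_j$ in the second factor is
\begin{equation}\label{eq:inner}
\Big[A(z),\,A^j(w)-\frac{\phi(w)I_j}{z-w}\Big]+O(z^{-1}).
\end{equation}
Lemma \ref{lem:weight}(ii), applied to each coefficient in $w$, gives $D_m=0$ if $m\ge0$. Thus $D=O(z^{-1})$. By the symmetry in $z,w$ and the case $m=-1$,
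\begin{equation}\label{eq:Dab}
D=\sum_{a,b}\frac{D_{ab}}{(z-z_a)(w-z_b)},\qquad \sum_aD_{ab}\in\h\otimes\g\otimes\cA.
\end{equation}

\emph{The residues.} Since $R_a$ and $R_b$ are compatible, $D_{ab}\in\Lambda^2\g\otimes\cA$. The residues of \eqref{eq:Dxi} are
\begin{equation}\label{eq:res}
\partial_\xi D_{ab}=[B_\xi^{(1)}(z_a)+B_\xi^{(2)}(z_b),D_{ab}]-\epsilon\,\delta_{ab}\,\nu_a\Omega_\xi.
\end{equation}
Add to \eqref{eq:res} its image under the exchange of tensor factors. The result is
\[
(z_a-z_b)\,[\xi^{(1)}-\xi^{(2)},D_{ab}]=0.
\]
For $a\ne b$, the two factors in each term of $D_{ab}$ therefore have equal weights. Antisymmetry excludes $E_\alpha\otimes E_\alpha$, so $D_{ab}\in\Lambda^2\h\otimes\cA$. By \eqref{eq:Dab} and antisymmetry, the same holds for $D_{bb}$.

The part of \eqref{eq:res} of weights $(\alpha,-\alpha)$ now reads $\epsilon\nu_a\alpha(\xi)=0$ when $a=b$. Hence $\nu_a=0$ and $\phi=\hbar$.

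Finally, write $D_{ab}=\sum d^{ij}H_i\otimes H_j$ in a basis $H_i$ of $\h$. The part of \eqref{eq:res} of weights $(\alpha,0)$ gives, for each $j$,
\[
\sum_i[b_\alpha,d^{ij}]\,E_\alpha H_i-\sum_i\alpha(H_i)\,d^{ij}b_\alpha\,E_\alpha=0.
\]
By the PBW theorem and (N), $\sum_i\alpha(H_i)d^{ij}=0$ for every positive root. Thus $D=0$, which is \eqref{eq:KZ}.
\end{proof}

\subsection{Flatness over the KZ algebra}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
\emph{Condition (F).} Relations \eqref{eq:modes} give $K=\tilde K=\hbar[\bB,\rho]$ for each companion, where
\[
[\bB,\rho]=\Omega_\xi\ \text{ for }B_\xi,\qquad [\bB,\rho]=\frac{[R_a^{(1)},\Omega]}{(z-z_a)(w-z_a)}\ \text{ for }B_a.
\]
These tensors are antisymmetric, so $B$ and $A$ are compatible. The right side of \eqref{eq:flat} is therefore $\g$-valued. It is $O(z^{r-2})$, and its only possible double pole is the one accounted for by $\partial_az_a=\epsilon$. Hence \eqref{eq:flat}, with $\partial\hbar=0$, defines a derivation from the free algebra on the entries to $\cU$. The computation of Lemma \ref{lem:evol} applies to this derivation with $\phi=\hbar$. It gives $\partial D=[\bB,D]$, which is zero in $\cU$. So $\partial$ descends to $\cU$.

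\emph{Commutativity.} For two flows, \eqref{eq:flat} gives $[\partial,\tilde\partial]A=\epsilon\partial_zF+[F,A]$, where $F=\partial\tilde B-\tilde\partial B-[B,\tilde B]$. If one of them is a pole flow, $F=0$ follows from \eqref{eq:flows} and
\[
\partial_ab_\xi=[\xi,R_a],\qquad \partial_aR_b=\frac{[R_a,R_b]}{z_a-z_b}\quad(a\ne b).
\]
For $\partial_\xi$ and $\partial_\zeta$, the elements $b_\xi,b_\zeta$ are compatible by \eqref{eq:modes}. The Cartan terms of $F$ cancel between opposite roots, and \eqref{eq:flows} gives
\[
F_\alpha=\sum_{\sigma+\tau=\alpha}\frac{c_{\sigma,\tau}\,(\alpha\wedge\sigma\wedge\tau)(\zeta,\xi,J)}{2\,\alpha(J)\sigma(J)\tau(J)}\;u_\sigma\circ u_\tau=0.
\]

\emph{Condition (T).} By \eqref{eq:modes}, the components of $L_iz^{-i}$ generate a commutative algebra modulo $z^{-r}$. Ordinary formal diagonalization of $z^{1-r}A$ over this algebra gives $G^{-1}AG=Q+O(z^{-1})$ with $Q\in\h\otimes\cU[z]$.

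Centrality follows by the descending induction that Xu uses for $\mathfrak{gl}_N$ in \cite{Xu}. For an entry $f$, relation \eqref{eq:KZ} gives $[A,f+W]=O(z^{-1})$ for some $W=O(z^{-1})$, as in \eqref{eq:inner}. Conjugating by $G$ and applying $\pi_0$, we get
\[
[Q,f]=[W_0,Q]+O(z^{-1})
\]
with $W_0=O(z^{-1})$ of weight zero. If the coefficients of $Q$ above degree $k\ge0$ lie in $\h\otimes Z$, the right side is $O(z^{k-1})$. The coefficient of $z^k$ then commutes with every entry, so it lies in $\h\otimes Z$ too.

\emph{Condition (N).} This holds because $\cU$ is a domain. In the exceptional case $[u_\alpha,\cdot\,]$ is locally nilpotent, so $u_\alpha$ can be inverted by Ore localization.
\end{proof}

\section{Painlev\'e systems}\label{sec:painleve}

We now specialize to $\slt$ and add the ramified case. By Remark \ref{rem:spin1}, flatness here means flatness in the spin one representation.

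\subsection{The algebras of Painlev\'e II and IV}

\paragraph{Painlev\'e II.} Let $p,q,\theta,u$ be any elements of $\cA$ with $u$ invertible, and let $t$ be central. Assume that the pair used in \cite{BHL},
\[
A=\big(z^2+p+\tfrac t2\big)H+u(z-q)X-2u^{-1}(pz+\theta+pq)Y,\qquad B=\tfrac z2H+\tfrac u2X-u^{-1}pY,
\]
is flat. Put $v=-2u^{-1}p$, $x=-uq$ and $y=-2u^{-1}(\theta+pq)$. Compatibility gives $[u,p]=0$, so the components $u,v$ of $L_1$ commute. Formal diagonalization then gives (T) with $Q=(z^2+t/2)H$.

By Theorem \ref{thm:main}, $[u,y]=[x,v]=2\hbar$, and the other pairs among $u,v,x,y$ commute. With $\kappa=-\hbar$ this means
\begin{equation}
[p,q]=\kappa,\qquad [\theta,u]=-\kappa u,\qquad [p,u]=[q,u]=[p,\theta]=[q,\theta]=0.
\end{equation}
These are the relations of \cite{BHL}. The Weyl relation, the centrality of $\kappa$ and the decoupling of the two sectors, which are assumed there, all follow from flatness.

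\paragraph{Painlev\'e IV.} Suppose that
\[
A=(z+t)H+uX+vY+\frac Rz,\qquad B=zH+uX+vY
\]
satisfy \eqref{eq:flat} for a derivation $\partial$. Let $t$ be central, $u$ invertible, and $R_X$ not a zero divisor. For $r=2$, condition (T) says only that $t$ is central.

To supply the pole flow, adjoin central variables $z_1$ and $g^{\pm1}$. Replace $z$ by $z-z_1$ in $A$, and multiply its $X$- and $Y$-components by $g$ and $g^{-1}$. Extend $\partial$ in two ways:
\[
\partial_Hz_1=0,\quad \partial_Hg=2z_1g,\qquad\qquad \partial_1z_1=\epsilon,\quad \partial_1g=2tg.
\]
Then (F) holds, and Theorem \ref{thm:main} applies. It shows that $u,v$ commute with the components of $R$, and that
\begin{equation}
[u,v]=2\hbar,\quad [R_H,R_X]=-\hbar R_X,\quad [R_H,R_Y]=\hbar R_Y,\quad [R_X,R_Y]=-2\hbar R_H.
\end{equation}

\subsection{The Painlev\'e I hierarchy}

Let $r\ge3$ and consider the polynomial pair
\begin{equation}\label{eq:PIpair}
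A=\sum_{i=0}^{r-1}L_iz^{r-1-i},\qquad L_0=X,\qquad L_1=Y+cH+eX,\qquad B=zX+L_1,
\end{equation}
of Poincar\'e rank $r-\frac12$. Put $\langle M,N\rangle=\sum_jM^j\circ N^j$ and
\[
P(z)=\tfrac12\langle A,A\rangle=A_H^2+A_X\circ A_Y=z^{2r-3}+\cdots.
\]
The coefficient of $z^{r-2}$ in $P$ carries the Painlev\'e time, and the coefficients above it encode the higher times. A prime denotes the derivation with companion $B$.

\begin{theorem}\label{thm:PI}
Suppose that \eqref{eq:PIpair} satisfies \eqref{eq:flat} and that the coefficients of $z^k$ in $P$ are central for $k\ge r-1$. Then \eqref{eq:KZ} holds, where $\hbar'=0$ and $\hbar$ commutes with all entries. Conversely, both hypotheses hold over the algebra defined by \eqref{eq:KZ} with $\hbar$ central.
\end{theorem}

\begin{proof}
\emph{The constant $\hbar$.} Compatibility of $L_1$ and $A$ says that $c$ commutes with $A_H,A_Y$, that $e$ commutes with $A_X,A_Y$, and that
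\[
\phi(z):=[c,A_X]=[A_H,e].
\]
Now $\phi\circ A_Y=[c,P]=O(z^{r-2})$, and $A_Y$ is monic of degree $r-2$. So $\phi=\hbar$ is independent of $z$. Since $r\ge3$, the coefficient of $z^{r-2}$ in $\phi$ gives $[c,e]=0$. The two expressions for $\hbar$ then show that it commutes with $c$ and $e$.

By \eqref{eq:sl2},
\[
A_H'=(z+e)A_Y-A_X,\qquad A_X'=\epsilon+2cA_X-2A_H(z+e).
\]
Hence $c'=d$, where $d=L_{2,Y}$. The coefficient $c^2+e+d$ of $z^{2r-4}$ in $P$ is central, so $[d,A_X]=-2c\hbar$. Therefore $\hbar'=[d,A_X]+[c,A_X']=0$.

\emph{A leading term criterion.} Grade $U(\slt)[z]$ by $\deg z=2$, $\deg X=-1$, $\deg H=0$ and $\deg Y=1$. The top parts of $B$ and $A$ are $\Lambda=zX+Y$ and $z^{r-2}\Lambda$. Let $N\in\slt\otimes\cA[z]$ be nonzero, with top part commuting with $\Lambda$. That top part is then $fz^k\Lambda$ with $f\ne0$ and $k\ge0$, so $\langle A,N\rangle$ has leading term $2fz^{r-1+k}$. Consequently, if the top part of $N$ commutes with $\Lambda$ and $\langle A,N\rangle=O(z^{r-2})$, then $N=0$.

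\emph{Centrality.} For $N=[\hbar,A]$ we have $N'=[B,N]$, so its top part commutes with $\Lambda$. Also $\langle A,N\rangle=[\hbar,P]=O(z^{r-2})$. Hence $N=0$.

\emph{The defect.} We have $K=\tilde K=\hbar(H\otimes X-X\otimes H)=\hbar[\bB,\rho]$. By Lemma \ref{lem:evol}, $D'=[\bB,D]$. So the top part of $D$, for the grading of $z$ and the first factor, commutes with $\Lambda^{(1)}$. The component of $D$ along $I_j$ in the second factor is
\[
N_j=[A(z),A^j(w)]-\hbar\,\frac{[A(z)-A(w),I_j]}{z-w}.
\]
Invariance of the form gives $\langle A(z),[A(z),I_j]\rangle=0$, and therefore
\begin{equation}\label{eq:pair}
\langle A(z),N_j\rangle=[P(z),A^j(w)]+O(z^{r-2}).
\end{equation}
This is $O(z^{r-2})$ by hypothesis. If $D\ne0$, apply the criterion to a coefficient in $w$ of some $N_j$ that attains the top degree. This gives a contradiction, so $D=0$.

\emph{The converse.} The derivation exists by the argument of Section \ref{sec:exist}. It preserves $L_{1,Y}=1$, because $L_1'=[X,L_2]$ has no $Y$-component. The required coefficients of $P$ are central by \eqref{eq:pair} with $N_j=0$.
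\end{proof}

\paragraph{Example: Painlev\'e I.} Let $r=3$ and $L_2=aH+bX+dY$. By Theorem \ref{thm:PI}, the nonzero commutators are
\[
[c,b]=[a,e]=[d,a]=\hbar,\qquad [b,d]=2\hbar c,\qquad [a,b]=\hbar e.
\]
The flow is
\[
c'=d,\quad e'=-2a,\quad a'=ed-b,\quad b'=\epsilon+2cb-2ae,\quad d'=2(a-cd).
\]
Take $\epsilon=\frac12$ and set the central constant $c^2+e+d$ to zero. Define
\[
q=-d,\qquad p=2(cd-a),\qquad t=2(2ca+b+ed),\qquad \kappa=-2\hbar.
\]
Then $(p,q)$ commutes with $(t,c)$, and
\begin{equation}
[p,q]=[t,c]=\kappa,\qquad t'=1,\qquad q'=p,\qquad p'=6q^2+t.
\end{equation}
In the fundamental representation, $S=\operatorname{diag}(1,2)(1-cX)$ gives
\begin{align*}
\epsilon^{-1}SAS^{-1}&=-pH+\big(z^2+qz+q^2+\tfrac t2\big)X+4(z-q)Y,\\
SBS^{-1}+S'S^{-1}&=\big(q+\tfrac z2\big)X+2Y.
\end{align*}
This is the Painlev\'e I pair of \cite{BHL}. Its modes do not close on the KZ algebra, and the shift used there to close them destroys flatness. The gauge transformation $S^{-1}$ achieves closure while keeping flatness, in agreement with the KZ origin of quantum Painlev\'e I found in \cite{JNS}. Theorem \ref{thm:PI} adds that, in the gauge \eqref{eq:PIpair}, a variable conjugate to the time is unavoidable: if $t$ is central, then $\kappa=0$ and all entries commute.

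\subsection{The role of the hypotheses}

\paragraph{The fundamental representation is not enough.} In the free algebra $\mathbb C[t]\langle u,x\rangle$ put $h=(\epsilon t-u^2)/2$, and let $t'=1$, $u'=x$, $x'=-u\circ h$. This is the matrix Painlev\'e II equation \cite{BS,BCR}. The traceless pair
\[
A=(z^2+h)H+zu(X+Y)+x(X-Y),\qquad B=\tfrac12\big(zH+u(X+Y)\big)
\]
satisfies (T) and (N), and is flat in $\mathfrak{gl}_2(\cA)$. It violates \eqref{eq:KZ}, which would require $[u,x]=0$.

\paragraph{The condition $\epsilon\ne0$.} Take $\epsilon=0$, $n=1$, $z_1=0$, and impose \eqref{eq:KZ} with $\hbar=1$ on the polynomial $zA(z)$. For $A$ this is the relation $D=0$ with $\phi=1/z$, which is not of the form \eqref{eq:KZ}. By \eqref{eq:D} it is preserved by the flows $\partial_\xi$, and $\partial_1$ is the inner derivation $[\,\cdot\,,\frac12\langle R_1,R_1\rangle]$. This freedom reflects the compatible Poisson structures of isospectral Lax equations \cite{RSTS}. Theorem \ref{thm:main} shows that isomonodromy removes it.

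\paragraph{Nondegeneracy.} A block diagonal $\mathfrak{sl}_4$ connection can be assembled from two $\slt$ systems with different values of $\hbar$. It satisfies (F) and (T), but some $u_\alpha$ vanish. In the exceptional case with $n=0$, the matrix $(z+t)H+uX+vY$ satisfies (F) and (T) for free $u,v$.

\appendix
\section{Proof of Lemma \ref{lem:u} in the exceptional case}\label{app}

This appendix treats $\g=\slt$, $r=2$, using only Propositions \ref{prop:phi} and \ref{prop:const}. After rescaling $A$, $\epsilon$ and the $\partial_a$ by a common factor, we may take $J=H$. Write $L_1=sH+uX+vY$, with $s$ central and $u$ invertible. Fix $a$ and put $\nu=\nu_a$,
\[
R_a=hH+xX+yY,\qquad \bar A=\Big(A-\frac{R_a}{z-z_a}\Big)\Big|_{z=z_a}=\bar hH+\bar xX+\bar yY,
\]
and $\bar\phi=\hbar+\sum_{b\ne a}\nu_b/(z_a-z_b)$. By \eqref{eq:phi},
\[
[u,v]=2\hbar,\qquad [u,y]=[x,v]=2\nu,\qquad [u,\bar y]=[\bar x,v]=2\bar\phi,
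\]
and the other commutators of $u,v$ with components of $R_a$ and $\bar A$ vanish.

Let a dot denote $\frac12\partial_a$ and a prime $\partial_{H/2}$. Flatness gives $\dot R_a=\frac12[\bar A,R_a]$. By \eqref{eq:sl2} and \eqref{eq:flows},
\begin{gather*}
\dot u=x,\qquad \dot v=-y,\qquad 2\dot h=\bar xy-x\bar y=y\bar x-\bar yx,\qquad \dot y=\bar yh-y\bar h,\\
x'=z_ax-hu,\qquad y'=hv-z_ay,\qquad 2h'=uy-xv=yu-vx,\\
2\bar h'=\epsilon+\bar yu-v\bar x,\qquad u'=\textstyle\sum_bR_{b,X}-su.
\end{gather*}

\emph{Step 1: $\epsilon\nu=2[\hbar,\nu]$.} Apply the dot to $[h,u]=0$, $[h,v]=0$ and $[u,y]=2\nu$. This gives
\[
[h,x]=\nu\bar x-\bar\phi x,\qquad [h,y]=\bar\phi y-\nu\bar y,\qquad [x,y]=2\nu\bar h-2\bar\phi h.
\]
Apply the prime to the last relation. Since $[x,y]'=-[h,y]u-[h,x]v$, we obtain
\[
-(\bar\phi y-\nu\bar y)u-(\nu\bar x-\bar\phi x)v=\epsilon\nu+\nu(\bar yu-v\bar x)-\bar\phi(yu-vx).
\]
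This simplifies to $\epsilon\nu=\bar\phi[x,v]-\nu[\bar x,v]$, that is,
\[
\epsilon\nu_a=2[\hbar,\nu_a]+2\sum_{b\ne a}\frac{[\nu_b,\nu_a]}{z_a-z_b}.
\]
Applying $\partial_b$ with $b\ne a$ gives $[\nu_b,\nu_a]=0$. This proves Step 1.

\emph{Step 2: $[\hbar,\nu]=0$.} Let $\delta=[\,\cdot\,,\hbar]$. The Jacobi identity gives
\[
\delta h=0,\qquad \delta x=[u,\nu],\qquad \delta y=[v,\nu].
\]
Apply the prime to $[h,u]=0$:
\begin{equation}\label{eq:hu}
[h,u']=\nu u-\hbar x=u\nu-x\hbar.
\end{equation}
Since $u$ commutes with $h$ and $u'$, it commutes with $\nu u-\hbar x$. Hence $(\delta x)u=(\delta u)x$. With $k=(\delta u)u^{-1}$ we get $\delta u=ku$ and $\delta x=kx$. This holds for every $a$, so $\delta u'=ku'$.

Moreover $k$ commutes with $h$, because $u$ and $\hbar$ do. Applying $\delta$ to the first and last expressions in \eqref{eq:hu} gives
\[
k[h,u']=k(u\nu-x\hbar)+u\,\delta\nu.
\]
Thus $\delta\nu=0$.

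\emph{Step 3.} By Steps 1 and 2, all $\nu_a$ vanish, and so $\delta x=\delta y=0$. Choose $a$ such that $x$ is not a zero divisor. Then $kx=0$ gives $\delta u=0$, and $0=\delta(2h')=-x\,\delta v$ gives $\delta v=0$. \qed

\begin{thebibliography}{99}
\bibitem{GMN} D.~Gaiotto, G.W.~Moore and A.~Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013) 239 [arXiv:0907.3987].
\bibitem{Xie} D.~Xie, \emph{General Argyres--Douglas theory}, JHEP \textbf{01} (2013) 100 [arXiv:1204.2270].
\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Physica D \textbf{2} (1981) 306.
\bibitem{BLMST} G.~Bonelli, O.~Lisovyy, K.~Maruyoshi, A.~Sciarappa and A.~Tanzini, \emph{On Painlev\'e/gauge theory correspondence}, Lett. Math. Phys. \textbf{107} (2017) 2359 [arXiv:1612.06235].
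\bibitem{Resh} N.~Reshetikhin, \emph{The Knizhnik--Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. \textbf{26} (1992) 167.
\bibitem{Harnad} J.~Harnad, \emph{Quantum isomonodromic deformations and the Knizhnik--Zamolodchikov equations}, arXiv:hep-th/9406078.
\bibitem{JNS} M.~Jimbo, H.~Nagoya and Juanjuan Sun, \emph{Remarks on the confluent KZ equation for $\mathfrak{sl}_2$ and quantum Painlev\'e equations}, J. Phys. A \textbf{41} (2008) 175205.
\bibitem{NS} H.~Nagoya and Juanjuan Sun, \emph{Confluent KZ equations for $\mathfrak{sl}_N$ with Poincar\'e rank 2 at infinity}, arXiv:1002.2273.
\bibitem{Rembado} G.~Rembado, \emph{Simply-laced quantum connections generalising KZ}, Commun. Math. Phys. \textbf{368} (2019) 1 [arXiv:1704.08616].
\bibitem{FR} G.~Felder and G.~Rembado, \emph{Singular modules for affine Lie algebras, and applications to irregular WZNW conformal blocks}, arXiv:2012.14793.
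\bibitem{BHL} S.~Banerjee, B.~Haghighat and A.~Latifi, \emph{Quantum flat connections, KZ equations, and integrability}, arXiv:2604.26159.
\bibitem{BHS} S.~Banerjee, B.~Haghighat and Jie Sun, \emph{Quantum Langlands correspondence for Painlev\'e II}, arXiv:2611.13639.
\bibitem{Sun} Jie Sun, \emph{Irregular modules, quantum isomonodromy, and the irregular KZ--BPZ correspondence}, arXiv:2612.06809.
\bibitem{Xu} X.~Xu, \emph{Quantum Stokes matrices and quantum Riemann--Hilbert--Birkhoff maps}, arXiv:2606.31809.
\bibitem{Wigner} E.P.~Wigner, \emph{Do the equations of motion determine the quantum mechanical commutation relations?}, Phys. Rev. \textbf{77} (1950) 711.
\bibitem{Mikhailov} A.V.~Mikhailov, \emph{Quantisation ideals of nonabelian integrable systems}, arXiv:2009.01838.
\bibitem{BM} V.M.~Buchstaber and A.V.~Mikhailov, \emph{KdV hierarchies and quantum Novikov's equations}, arXiv:2109.06357.
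\bibitem{BS} S.P.~Balandin and V.V.~Sokolov, \emph{On the Painlev\'e test for non-Abelian equations}, Phys. Lett. A \textbf{246} (1998) 267.
\bibitem{BCR} M.~Bertola, M.~Cafasso and V.~Roubtsov, \emph{Noncommutative Painlev\'e equations and systems of Calogero type}, arXiv:1710.00736.
\bibitem{RSTS} A.G.~Reyman and M.A.~Semenov-Tian-Shansky, \emph{Compatible Poisson structures for Lax equations: an $r$-matrix approach}, Phys. Lett. A \textbf{130} (1988) 456.
\end{thebibliography}

\end{document}
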